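\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CW}{C_{\rm W}}
\newcommand{\CTF}{C_{\rm TF}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{A short proof that local defects are neutral in the \\
Thomas-Fermi-von Weizs\"acker theory of crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Canc\`es and Ehrlacher proved that the Thomas-Fermi-von Weizs\"acker (TFW) model of a crystal with a local defect is well posed, that the defect is completely screened, and that the model is the thermodynamic limit of the supercell model. We give a short, self-contained proof of these results in their full generality. Dividing by the ground state of the host crystal turns the energy into a sum of non-negative terms, each convex in the density. Dividing the Euler equation by the same function gives an $H^{-1}$ bound on the Coulomb potential. This one bound yields the neutrality of the defect, the asymptotic neutrality of the supercell, and the convergence of its Fermi level.
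\end{abstract}

\section{Introduction}

An impurity or a vacancy modifies the nuclear charge of a crystal, and the electrons rearrange in response. A basic question for any electronic structure model is whether this response cancels the extra charge. The question is not easy to formulate, since the crystal has infinite energy and the displaced charge need not be integrable.

For perfect crystals, the passage from finite to infinite systems is due to Lieb and Simon~\cite{LS} in Thomas-Fermi theory, and to Catto, Le Bris and Lions~\cite{CLL} in the Thomas-Fermi-von Weizs\"acker (TFW) theory~\cite{BBL,Lieb}. Screening by a homogeneous Thomas-Fermi medium is also discussed in~\cite{LS}. For crystals with defects, Canc\`es, Deleurence and Lewin~\cite{CDL} introduced a variational reduced Hartree-Fock model, in which the energy is measured relative to that of the host crystal.

Canc\`es and Ehrlacher~\cite{CE} constructed the TFW counterpart of this model. Their main theorem states that every defect of finite Coulomb energy has a unique ground state, that this state is neutral, and that prescribing the electronic charge does not change the infimum of the energy. Their second theorem derives the model from supercell models of increasing size. Nazar and Ortner~\cite{NO} later deduced neutrality, together with decay estimates, from a locality theorem built on the uniqueness arguments of~\cite{CLL,Blanc}. That approach applies to non-periodic hosts, and has been used for planar defects in~\cite{KR}. It requires non-negative, uniformly locally square integrable nuclear densities, and so does not cover all defects of finite Coulomb energy. To our knowledge, the only proof in that generality is the original one.

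\medskip

The purpose of this article is to give a simpler proof of both theorems. Let $u_0^2$ be the electronic density of the host crystal and $u^2$ that of the perturbed crystal. We rely on three observations.
\begin{itemize}
\item In the variable $f=u/u_0$, the local part of the relative energy has a non-negative integrand, which is convex in $f^2$. Uniqueness and lower semicontinuity then follow at once. This replaces the approximation argument used in~\cite{CE} for convexity, and the Bloch-Floquet analysis used there for the thermodynamic limit.
\item The same integrand is even in $f$, so the constraint $u\ge0$ can be dropped. Harnack's inequality is no longer needed to derive the Euler equation, and trial states can be built without regard to their sign.
\item The Euler equation can be solved for the Coulomb potential $\Phi$ of the defect, and shows that $\Phi\in H^{-1}$. Since $\Delta\Phi\in H^{-1}$ as well, $\Phi$ belongs to $H^1$, which implies neutrality. No auxiliary elliptic problem is needed. In the supercell, the same bound controls both the charge and the Fermi level.
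\end{itemize}

Several of these ingredients are classical. The factorization $u=u_0f$ is Jacobi's ground state substitution, known in Ginzburg-Landau theory from the work of Lassoued and Mironescu~\cite{LM}. Convexity in the density and the replacement of $u$ by $|u|$ are standard for finite systems~\cite{BBL,Lieb}. Using a lower bound on $u$ to estimate the potential is familiar from~\cite{CLL,Blanc,NO}. From~\cite{CE} we take the model and four ideas: deducing neutrality from $\Phi\in L^2$, spreading excess charge over a large region, matching upper and lower bounds on the supercell energy, and testing the supercell equation against a periodic function. No result of~\cite{CE} is used. We do not revisit the explicit formulas obtained there for homogeneous hosts.

\medskip

Section~\ref{sec:per} recalls the periodic TFW model. Section~\ref{sec:cryst} describes the model with a defect and states the two theorems. All the proofs are in Section~\ref{sec:proofs}.

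\section{The periodic Thomas-Fermi-von Weizs\"acker model}
\label{sec:per}

Let $\cR_1$ be a lattice of $\R^3$, and $\Gamma_1$ a bounded unit cell with the origin in its interior. For $L\in\N^*$ we set $\cR_L=L\cR_1$ and $\Gamma_L=L\Gamma_1$. The spaces $L^p_{\rm per}(\Gamma_L)$ and $H^s_{\rm per}(\Gamma_L)$ consist of real-valued $\cR_L$-periodic functions, with norms computed on $\Gamma_L$. The Fourier coefficients are $c_k(r)=|\Gamma_L|^{-1/2}\int_{\Gamma_L}r(x)e^{-ik\cdot x}\,dx$, for $k$ in the reciprocal lattice $\cR_L^*$.

The periodic Coulomb kernel $G_L$ is the $\cR_L$-periodic solution of
$$
-\Delta G_L=4\pi\Big(\sum_{z\in\cR_L}\delta_z-|\Gamma_L|^{-1}\Big),\qquad \min G_L=0 .
$$
By scaling, its mean value is $g_1/L$, where $g_1>0$ is the mean value of $G_1$. Writing $\star_L$ for the convolution over $\Gamma_L$, we define the Coulomb energy by
\begin{equation}\label{eq:DL}
D_L(r,s)=\int_{\Gamma_L}(G_L\star_L r)\,s
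=\frac{g_1}{L}\int_{\Gamma_L}r\int_{\Gamma_L}s
+\sum_{k\in\cR_L^*\setminus\{0\}}\frac{4\pi}{|k|^2}\,\overline{c_k(r)}\,c_k(s).
\end{equation}
This is an inner product on $H^{-1}_{\rm per}(\Gamma_L)$, and in particular on $L^{6/5}_{\rm per}(\Gamma_L)$.

Fix two constants $\CW,\CTF>0$. The TFW energy of the electronic density $u^2$, in the presence of the periodic nuclear density $\rho^{\rm nuc}$, is
$$
E_L^{\rm TFW}(\rho^{\rm nuc},u)=\CW\int_{\Gamma_L}|\nabla u|^2+\CTF\int_{\Gamma_L}|u|^{10/3}+\frac12D_L(\rho^{\rm nuc}-u^2,\rho^{\rm nuc}-u^2).
$$
The next statement is well known (see~\cite{CLL}); its proof is recalled in Section~\ref{sec:proofprop}.

\begin{prop}\label{prop:per}
Let $\rho^{\rm nuc}\in L^2_{\rm per}(\Gamma_1)$ and $Z>0$. The functional $E_1^{\rm TFW}(\rho^{\rm nuc},\cdot)$ has a unique non-negative minimizer $u$ on $\{u\in H^1_{\rm per}(\Gamma_1)\,|\,\int_{\Gamma_1}u^2=Z\}$. This function is positive and of class $C^1$, and for some $\epsilon_{\rm F}\in\R$,
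\begin{equation}\label{eq:Eulerper}
-\CW\Delta u+Vu=0,\qquad V=\tfrac53\CTF u^{4/3}+G_1\star_1(u^2-\rho^{\rm nuc})-\epsilon_{\rm F}\in L^\infty(\R^3).
\end{equation}
\end{prop}

\section{The Thomas-Fermi-von Weizs\"acker model for crystals}
\label{sec:cryst}

\subsection{Reference perfect crystal}

The host crystal has nuclear density $\rho^{\rm nuc}_{\rm per}\in L^2_{\rm per}(\Gamma_1)$, with $Z=\int_{\Gamma_1}\rho^{\rm nuc}_{\rm per}>0$. Let $u_0$, $V$ and $\epsilon_{\rm F}$ be given by Proposition~\ref{prop:per} for these data, and set $H=-\CW\Delta+V$. In the notation of~\cite{CE}, $u_0=u^0_{\rm per}$ and $H=H^0_{\rm per}-\epsilon^0_{\rm F}$. Apart from periodicity, we only use that
\begin{equation}\label{eq:host}
Hu_0=0,\qquad 0<u_0\in C^1(\R^3),\qquad V,\ u_0,\ 1/u_0,\ \nabla u_0\ \text{ are bounded.}
\end{equation}
In particular, multiplication by $u_0$ is an isomorphism of $H^1$.

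\subsection{Crystals with local defects}

With the unitary Fourier transform, the Coulomb space is the Hilbert space
$$
\cC=\big\{r\in\mathcal S'(\R^3)\;|\;\widehat r\in L^1_{\rm loc},\ |k|^{-1}\widehat r\in L^2\big\},\qquad
D(r,s)=4\pi\int_{\R^3}\frac{\overline{\widehat r(k)}\,\widehat s(k)}{|k|^2}\,dk .
$$
We have continuous embeddings $L^{6/5}(\R^3)\subset\cC\subset H^{-1}(\R^3)$, the first being dual to Sobolev's inequality. The potential $r\star|\cdot|^{-1}$ of $r\in\cC$ is the function $\Phi\in L^6(\R^3)$ such that $\int\Phi s=D(r,s)$ for all $s\in L^{6/5}(\R^3)$. It solves $-\Delta\Phi=4\pi r$.

A defect is a perturbation $\nu\in\cC$ of the nuclear density. The electronic density is written $(u_0+v)^2$, so that the displaced electronic charge is
$$
\sigma(v)=(u_0+v)^2-u_0^2=2u_0v+v^2 .
$$
We work in the Hilbert space $\cQ$ and its closed convex subset $\cQ_+$, defined by
$$
\cQ=\{v\in H^1(\R^3)\;|\;u_0v\in\cC\},\qquad
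\|v\|_\cQ^2=\|v\|_{H^1}^2+\|u_0v\|_\cC^2,\qquad
\cQ_+=\{v\in\cQ\;|\;v\ge-u_0\}.
$$
The relative energy introduced in~\cite{CE} is
\begin{equation}\label{eq:E}
\cE^\nu(v)=\langle Hv,v\rangle
+\CTF\int_{\R^3}\Big(|u_0+v|^{10/3}-u_0^{10/3}-\tfrac53u_0^{4/3}\sigma(v)\Big)
+\frac12\|\nu-\sigma(v)\|_\cC^2,
\end{equation}
where $\langle Hv,v\rangle=\int(\CW|\nabla v|^2+Vv^2)$. The ground state problem is
\begin{equation}\label{eq:I}
I^\nu=\inf\{\cE^\nu(v),\ v\in\cQ_+\}.
\end{equation}
To write its Euler equation, we set $N(v)=\frac53\CTF\big((u_0+v)^{7/3}-u_0^{7/3}-u_0^{4/3}v\big)$. The main result is Theorem~3.1 of~\cite{CE}.

\begin{thm}\label{thm:main}
Let $\nu\in\cC$.
\begin{enumerate}
\item There is exactly one minimizer $v_\nu$ of~\eqref{eq:I}. With a constant $C_0$ independent of $\nu$,
\begin{equation}\label{eq:bound}
\|v_\nu\|_\cQ\le C_0\big(\|\nu\|_\cC+\|\nu\|_\cC^2\big).
\end{equation}
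If $\rho_\nu^0=\nu-\sigma(v_\nu)$ and $\Phi^0_\nu=\rho^0_\nu\star|\cdot|^{-1}$, then
\begin{equation}\label{eq:Euler}
Hv_\nu+N(v_\nu)=\Phi^0_\nu\,(u_0+v_\nu).
\end{equation}
\item We have $v_\nu\in H^2(\R^3)$ and $\Phi^0_\nu\in L^2(\R^3)$. Moreover, $B_\delta$ being the ball of radius $\delta$ centered at the origin,
\begin{equation}\label{eq:neutral}
\lim_{\delta\to0}\frac1{|B_\delta|}\int_{B_\delta}|\widehat{\rho^0_\nu}(k)|\,dk=0 .
\end{equation}
\item If $(v_n)$ is a minimizing sequence for~\eqref{eq:I}, then $v_n\to v_\nu$ weakly in $H^1(\R^3)$ and strongly in $L^p_{\rm loc}(\R^3)$ for $1\le p<6$, and $u_0v_n\to u_0v_\nu$ weakly in $\cC$.

For every $q\in\R$, some minimizing sequence consists of compactly supported (hence integrable) functions $v_n\in\cQ_+$ with $\int_{\R^3}\sigma(v_n)=q$.
\end{enumerate}
\end{thm}

\begin{remark}
When the total charge $\rho^0_\nu$ of the defect is integrable, \eqref{eq:neutral} says that $\int_{\R^3}\rho^0_\nu=0$. The third statement shows that a charged ground state cannot be produced by constraining the number of electrons.
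\end{remark}

\subsection{Thermodynamic limit}

For a function $s$ on $\R^3$, let $P_Ls$ be the $\cR_L$-periodic function equal to $s$ on $\Gamma_L$. Let $\nu\in L^{6/5}(\R^3)$ and $\nu_L=P_L\nu$. The supercell energy $\cE^\nu_L$ is defined on $\cQ_L=H^1_{\rm per}(\Gamma_L)$ by formula~\eqref{eq:E}, with $\R^3$, $\nu$, $D$ replaced by $\Gamma_L$, $\nu_L$, $D_L$. Up to a term independent of $v$, it equals $E_L^{\rm TFW}(\rho^{\rm nuc}_{\rm per}+\nu_L,u_0+v)-\epsilon_{\rm F}\int_{\Gamma_L}\sigma(v)$. With $\cQ_{+,L}=\{v\in\cQ_L\,|\,v\ge-u_0\}$, we consider the two problems
\begin{align}
&\inf\Big\{\cE^\nu_L(v),\ v\in\cQ_{+,L},\ \int_{\Gamma_L}\sigma(v)=q\Big\},\label{eq:ILq}\\
&\inf\big\{\cE^\nu_L(v),\ v\in\cQ_{+,L}\big\},\label{eq:IL}
\end{align}
and the equation
\begin{equation}\label{eq:EulerL}
Hv+N(v)=(\Phi+\mu)(u_0+v),\qquad \Phi=G_L\star_L(\nu_L-\sigma(v)).
\end{equation}
In~\eqref{eq:ILq} the number of electrons is $ZL^3+q$. It must be non-negative, as is implicit in~\cite{CE}; otherwise there is no admissible function.

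\begin{thm}\label{thm:TL}
Let $\nu\in L^{6/5}(\R^3)$.
\begin{enumerate}
\item {\em With charge constraint.} Let $q\in\R$. Whenever $ZL^3+q\ge0$, problem~\eqref{eq:ILq} has exactly one minimizer $v_{\nu,q,L}$, which solves~\eqref{eq:EulerL} with a Lagrange multiplier $\mu=\mu_{\nu,q,L}$. As $L\to\infty$,
\begin{equation}\label{eq:mu}
\mu_{\nu,q,L}=\frac{g_1}L\Big(q-\int_{\Gamma_L}\nu\Big)+O(L^{-3/2})\longrightarrow0 .
\end{equation}
\item {\em Without charge constraint.} For every $L\in\N^*$, problem~\eqref{eq:IL} has exactly one minimizer $v_{\nu,L}$, which solves~\eqref{eq:EulerL} with $\mu=0$. As $L\to\infty$,
\begin{equation}\label{eq:chargeL}
\int_{\Gamma_L}\big(\nu_L-\sigma(v_{\nu,L})\big)=O(L^{-1/2}).
\end{equation}
\end{enumerate}
In both cases the minimizers converge to $v_\nu$ as $L\to\infty$, weakly in $H^1_{\rm loc}(\R^3)$ and strongly in $L^p_{\rm loc}(\R^3)$ for $1\le p<6$.
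\end{thm}

Since $L^1\cap L^2\subset L^{6/5}$, this contains Theorem~3.2 of~\cite{CE}.

\section{Proofs}
\label{sec:proofs}

We use the following fact \cite[Theorem~6.17]{LL}: if $F\in H^1_{\rm loc}$ is complex-valued, then $|F|\in H^1_{\rm loc}$ and $|\nabla|F||\le|\nabla F|$ almost everywhere, with equality when $F$ is real. Taking $F=(f_1+if_2)/\sqrt2$ gives, for real $f_1,f_2\in H^1_{\rm loc}$,
\begin{equation}\label{eq:grad}
|\nabla f|^2\le\tfrac12\big(|\nabla f_1|^2+|\nabla f_2|^2\big),\qquad\text{where } f=\big(\tfrac12(f_1^2+f_2^2)\big)^{1/2}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:per}}
\label{sec:proofprop}

Minimizing sequences are bounded in $H^1_{\rm per}$, which is compactly embedded in $L^p_{\rm per}$ for $p<6$. A minimizer $u$ therefore exists, and we may replace it by $|u|$. It is the only non-negative one, by~\eqref{eq:grad} and the strict convexity of the remaining terms in $u^2$. Its Euler equation is~\eqref{eq:Eulerper}. As $u\in L^6_{\rm per}$, the Coulomb potential is in $H^2_{\rm per}\subset L^\infty$ and $u^{7/3}\in L^2_{\rm per}$. Hence $u\in H^2_{\rm per}\subset L^\infty$ and $V$ is bounded. Then $u\in W^{2,p}_{\rm loc}$ for all finite $p$, so $u\in C^1$. The strong maximum principle gives $u>0$. \qed

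\subsection{Preliminary results}

The two lemmas of this section hold both in the supercell and in the whole space. We therefore allow $L=\infty$, with $\Gamma_\infty=\R^3$, $D_\infty=D$, $\nu_\infty=\nu\in\cC$, $\cQ_\infty=\cQ$, $\cQ_{+,\infty}=\cQ_+$ and $\cE^\nu_\infty=\cE^\nu$. For Theorem~\ref{thm:main}, only $L=\infty$ is needed. Norms and integrals are over $\Gamma_L$, and we write
$$
|r|_L=D_L(r,r)^{1/2},\qquad r(v)=\nu_L-\sigma(v).
$$
Constants denoted by $C$ depend neither on $L$ nor on $\nu$. The Sobolev inequalities read
\begin{equation}\label{eq:Sob}
\|v\|_{L^p}\le C\|v\|_{H^1}\quad(2\le p\le6),\qquad |s|_L\le C\|s\|_{L^{6/5}} .
\end{equation}
They are uniform in $L$ by rescaling from $L=1$: the first becomes $\|v\|_{L^6}\le C(\|\nabla v\|_{L^2}+L^{-1}\|v\|_{L^2})$, and the second is scale invariant. By duality, the potential $\Phi$ of a charge $r$ satisfies $\|\Phi\|_{L^6}\le C|r|_L$. Also $|v^2|_L\le C\|v\|_{H^1}^2$. Thus a function $v\in H^1(\R^3)$ belongs to $\cQ$ if and only if $\sigma(v)\in\cC$.

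\begin{lem}\label{lem:fact}
For $v\in\cQ_L$, let $f=1+v/u_0$. Then
\begin{equation}\label{eq:fact}
\cE^\nu_L(v)=\int e(v)+\frac12|r(v)|_L^2,\qquad
e(v)=\CW u_0^2|\nabla f|^2+\CTF u_0^{10/3}\,b(f)\ge0,
\end{equation}
where $b(t)=|t|^{10/3}-\frac53t^2+\frac23$. The functional $\cE^\nu_L$ is $C^1$ on $\cQ_L$, and has the following properties.
\begin{enumerate}
\item[(a)] For $v\in\cQ_L$, the function $v^\sharp=|u_0+v|-u_0$ is in $\cQ_{+,L}$, with $\sigma(v^\sharp)=\sigma(v)$ and $\cE^\nu_L(v^\sharp)=\cE^\nu_L(v)$.
\item[(b)] For $v\in\cQ_{+,L}$, we have $\|v\|_{H^1}^2+|r(v)|_L^2\le C\,\cE^\nu_L(v)$.
\item[(c)] For $v_1\ne v_2$ in $\cQ_{+,L}$, there is $v\in\cQ_{+,L}$ such that
$$
\sigma(v)=\tfrac12\big(\sigma(v_1)+\sigma(v_2)\big),\qquad
\cE^\nu_L(v)<\tfrac12\big(\cE^\nu_L(v_1)+\cE^\nu_L(v_2)\big).
$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $v$ be smooth, and periodic or compactly supported. With $w=v/u_0$,
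$$
|\nabla v|^2=u_0^2|\nabla w|^2+\nabla u_0\cdot\nabla(u_0w^2).
$$
Testing $Hu_0=0$ against $u_0w^2$ therefore gives $\langle Hv,v\rangle=\CW\int u_0^2|\nabla w|^2$, and this extends to $H^1$ by density. Since $\sigma(v)=u_0^2(f^2-1)$, the integrand in~\eqref{eq:E} equals $u_0^{10/3}b(f)$. The function $b$ is even, and by the convexity of $t^{7/3}$,
\begin{equation}\label{eq:b}
b(t)-\tfrac23(t-1)^2=t\,\big(t^{7/3}-1-\tfrac73(t-1)\big)\ge0\qquad\text{for }t\ge0 .
\end{equation}
This proves~\eqref{eq:fact}. The $C^1$ regularity follows from~\eqref{eq:Sob}, because $b(1)=b'(1)=0$ and $|b''(t)|\le C(1+|t|^{4/3})$.

(a) Passing to $v^\sharp$ replaces $f$ by $|f|$. This changes neither $e$ nor $\sigma$, and $|v^\sharp|\le|v|$.

(b) Here $f\ge0$, so~\eqref{eq:b} gives $\|f-1\|_{H^1}^2\le C\int e(v)$, and $v=u_0(f-1)$.

(c) Let $f_j=1+v_j/u_0\ge0$, define $f$ as in~\eqref{eq:grad}, and set $v=u_0(f-1)$. Since $f$ lies between $f_1$ and $f_2$, and by~\eqref{eq:grad}, $v$ is in $H^1$. Its charge $\sigma(v)$ is as stated, so $v\in\cQ_{+,L}$. By~\eqref{eq:grad} and the convexity of $\tau\mapsto b(\sqrt\tau)$, we have $e(v)\le\frac12(e(v_1)+e(v_2))$. Finally, the Coulomb term is strictly convex in $\sigma$, and $\sigma(v_1)\ne\sigma(v_2)$.
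\end{proof}

The next lemma is the source of all the screening properties.

\begin{lem}\label{lem:screen}
Let $v$ minimize $\cE^\nu_L$ on $\cQ_{+,L}$, either freely or, for finite $L$, under the constraint $\int\sigma(v)=q$ with $ZL^3+q>0$. Let $\Phi$ be the potential of $r(v)$. Then
\begin{equation}\label{eq:EL}
Hv+N(v)=(\Phi+\mu)(u_0+v)
\end{equation}
for some $\mu\in\R$, with $\mu=0$ in the free case. If $\cE^\nu_L(v)\le A$, then
\begin{equation}\label{eq:key}
\big\|u_0(\Phi+\mu)+\CW\Delta v\big\|_{L^2}+\|\Phi+\mu\|_{H^{-1}}\le C_A(1+|\mu|),
\end{equation}
where $C_A$ depends only on $A$ and on the host crystal.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:fact}(a), $v$ remains a minimizer when $\cQ_{+,L}$ is enlarged to the vector space $\cQ_L$. Differentiating~\eqref{eq:E} gives~\eqref{eq:EL}, tested against any $C^1$ function that is periodic or compactly supported. In the constrained case, the Lagrange multiplier rule applies because $u_0+v\not\equiv0$.

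We now solve~\eqref{eq:EL} for the potential:
$$
u_0(\Phi+\mu)=-\CW\Delta v+F,\qquad F=Vv+N(v)-(\Phi+\mu)v .
$$
As $|N(v)|\le C(|v|+|v|^{7/3})$, Lemma~\ref{lem:fact}(b) and~\eqref{eq:Sob} give
$$
\|F\|_{L^2}\le C\Big((1+|\mu|)\|v\|_{L^2}+\|v\|_{L^{14/3}}^{7/3}+\|\Phi\|_{L^6}\|v\|_{L^3}\Big)\le C_A(1+|\mu|).
$$
For a test function $\phi$, testing against $\phi/u_0$ then yields
$$
\int(\Phi+\mu)\phi=\CW\int\nabla v\cdot\nabla\frac\phi{u_0}+\int F\,\frac{\phi}{u_0}\le C_A(1+|\mu|)\,\|\phi\|_{H^1}.\qedhere
$$
\end{proof}

\subsection{Existence and uniqueness of the minimizer to~\eqref{eq:I}}
\label{sec:exist}

For $v\in\cQ_+$, the identity $2u_0v=\nu-r(v)-v^2$ and Lemma~\ref{lem:fact}(b) give
\begin{equation}\label{eq:Qbound}
\|v\|_\cQ\le C\big(\|\nu\|_\cC+\cE^\nu(v)^{1/2}+\cE^\nu(v)\big).
\end{equation}
A minimizing sequence $(v_n)$ is thus bounded in $\cQ$. Along a subsequence, it converges weakly in $\cQ$ to some $v\in\cQ_+$, and strongly in $L^p_{\rm loc}$ for $p<6$ by Rellich's theorem. The charges $r(v_n)$ are bounded in $\cC$ and tend to $r(v)$ as distributions, hence weakly in $\cC$. On a ball $B$, the gradient part of $\int_Be$ is weakly lower semicontinuous and the other part converges, so that
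\begin{equation}\label{eq:lsc}
\int_Be(v)\le\liminf_{n\to\infty}\int_Be(v_n).
\end{equation}
Since $e\ge0$, we obtain $\int_Be(v)+\frac12\|r(v)\|_\cC^2\le I^\nu$. Letting $B$ increase to $\R^3$ shows that $v$ is a minimizer.

By Lemma~\ref{lem:fact}(c) it is the only one; we call it $v_\nu$. Consequently the whole sequence $(v_n)$ converges to $v_\nu$ weakly in $\cQ$, which gives the convergences in the third statement of Theorem~\ref{thm:main}. The bound~\eqref{eq:bound} follows from~\eqref{eq:Qbound} and $I^\nu\le\cE^\nu(0)=\frac12\|\nu\|_\cC^2$.

\subsection{Properties of the minimizer}

Lemma~\ref{lem:screen} gives the Euler equation~\eqref{eq:Euler}, and $\Phi^0_\nu\in H^{-1}(\R^3)$. Therefore
$$
(1-\Delta)\Phi^0_\nu=\Phi^0_\nu+4\pi\rho^0_\nu\in H^{-1}(\R^3),
$$
that is, $\Phi^0_\nu\in H^1(\R^3)$. The $L^2$ bound in~\eqref{eq:key} now shows that $\Delta v_\nu\in L^2$, so $v_\nu\in H^2(\R^3)$. Finally $4\pi\widehat{\rho^0_\nu}=|k|^2\widehat{\Phi^0_\nu}$, and the Cauchy-Schwarz inequality gives
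$$
\frac1{|B_\delta|}\int_{B_\delta}|\widehat{\rho^0_\nu}|\le\frac{\delta^2}{4\pi|B_\delta|^{1/2}}\,\|\Phi^0_\nu\|_{L^2}=O(\delta^{1/2}).
$$
This proves~\eqref{eq:neutral}.

\subsection{End of the proof of Theorem~\ref{thm:main}}

It remains to find a minimizing sequence with charge $q$. Multiplication by $u_0$ identifies $\cQ$ with $H^1\cap\cC$, which in Fourier variables is the $L^2$ space with weight $|k|^2+|k|^{-2}$. This weight is locally integrable in $\R^3$, so the Schwartz class is continuously and densely embedded in $H^1\cap\cC$. Hence $C^\infty_c$ is dense there too. Given $\varepsilon>0$, we can thus choose a compactly supported $w\in\cQ$ with $\cE^\nu(w)<I^\nu+\varepsilon$.

Take $\chi\in C^\infty_c(\R^3)$ with $\int\chi=1$, and set $h_n=n^{-3}\chi(\cdot/n)/(2u_0)$. Then $\|h_n\|_{H^1}=O(n^{-3/2})$ and $\|u_0h_n\|_{L^{6/5}}=O(n^{-1/2})$, so $h_n\to0$ in $\cQ$. For each $t\in\R$,
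$$
\int\sigma(w+th_n)=\int\sigma(w)+t+2t\int wh_n+t^2\int h_n^2\ \mathop{\longrightarrow}_{n\to\infty}\ \int\sigma(w)+t .
$$
By the intermediate value theorem, for large $n$ the left-hand side equals $q$ at some $t_n$ within distance $1$ of $q-\int\sigma(w)$. In particular $w+t_nh_n\to w$ in $\cQ$. By Lemma~\ref{lem:fact}(a), for large $n$ the compactly supported function $(w+t_nh_n)^\sharp\in\cQ_+$ has charge $q$ and energy less than $I^\nu+\varepsilon$. \qed

\subsection{Thermodynamic limit with and without a charge constraint}

From now on $L$ is finite. By~\eqref{eq:DL},
\begin{equation}\label{eq:mean}
\Big|\int_{\Gamma_L}r\Big|\le(L/g_1)^{1/2}\,|r|_L .
\end{equation}
We first compare the periodic Coulomb energy with that of the whole space.

\begin{lem}\label{lem:Coulomb}
\begin{enumerate}
\item[(i)] If $s\in L^{6/5}(\R^3)$, then $|P_Ls|_L\to\|s\|_\cC$ as $L\to\infty$.
\item[(ii)] Suppose that, along a sequence $L\to\infty$, the functions $r_L\in L^{6/5}_{\rm per}(\Gamma_L)$ converge to $r$ in $\mathcal D'(\R^3)$, and that $|r_L|_L\to a<\infty$. Then $r\in\cC$ and $\|r\|_\cC\le a$.
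\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi\in C^\infty_c(\R^3)$ and $s=-\Delta\phi/(4\pi)$. Once $\phi$ is supported in the interior of $\Gamma_L$, formula~\eqref{eq:DL} gives, for every $\varrho\in L^{6/5}_{\rm per}(\Gamma_L)$,
\begin{equation}\label{eq:test}
D_L(\varrho,P_Ls)=\int_{\R^3}\varrho\,\phi-\frac1{|\Gamma_L|}\int_{\Gamma_L}\varrho\int_{\R^3}\phi .
\end{equation}
In particular $|P_Ls|_L^2=\frac1{4\pi}\|\nabla\phi\|_{L^2}^2=\|s\|_\cC^2$. Such functions $s$ are dense in $L^{6/5}(\R^3)$, because a harmonic function in $L^6(\R^3)$ vanishes. Together with the uniform bound~\eqref{eq:Sob}, this proves~(i).

For (ii), take $\varrho=r_L$ in~\eqref{eq:test}. The last term is $O(L^{-5/2})$ by~\eqref{eq:mean}, so the Cauchy-Schwarz inequality gives $|\langle r,\phi\rangle|\le a(4\pi)^{-1/2}\|\nabla\phi\|_{L^2}$. By the Riesz representation theorem, $r=\operatorname{div}X$ with $\|X\|_{L^2}\le a(4\pi)^{-1/2}$. The claim follows from $|\widehat r|\le|k|\,|\widehat X|$.
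\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TL}]
We treat~\eqref{eq:ILq} and~\eqref{eq:IL} together.

\smallskip\noindent
{\em Fixed $L$.} The admissible set contains a multiple of $u_0$. By Lemma~\ref{lem:fact}(b), minimizing sequences are bounded in $H^1_{\rm per}(\Gamma_L)$, and Rellich's theorem provides a minimizer $v_L$. It is unique by Lemma~\ref{lem:fact}(c), since the function constructed there satisfies the charge constraint whenever $v_1$ and $v_2$ do. By Lemma~\ref{lem:screen}, $v_L$ solves~\eqref{eq:EulerL} for some $\mu_L$, which is zero for~\eqref{eq:IL}. (If $ZL^3+q=0$, then $v_L=-u_0$ and~\eqref{eq:EulerL} holds for any $\mu$.) We write $r_L=\nu_L-\sigma(v_L)$.

\smallskip\noindent
{\em Upper bound.} Let $w$ be a term of the compactly supported minimizing sequence of Theorem~\ref{thm:main}, with charge $q$ (any $q$ will do for~\eqref{eq:IL}). For large $L$, the function $P_Lw$ is admissible and $\int_{\Gamma_L}e(P_Lw)=\int_{\R^3}e(w)$. Lemma~\ref{lem:Coulomb}(i), applied to $\nu-\sigma(w)$, gives $\cE^\nu_L(P_Lw)\to\cE^\nu(w)$. Hence
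\begin{equation}\label{eq:limsup}
\limsup_{L\to\infty}\cE^\nu_L(v_L)\le I^\nu .
\end{equation}

\noindent
{\em Convergence.} By~\eqref{eq:limsup} and Lemma~\ref{lem:fact}(b), $\|v_L\|_{H^1_{\rm per}(\Gamma_L)}$ and $|r_L|_L$ are bounded. Every subsequence therefore has a further subsequence along which $|r_L|_L$ converges and $v_L\to v$, weakly in $H^1_{\rm loc}$ and strongly in $L^p_{\rm loc}$ for $p<6$. The limit satisfies $v\in H^1(\R^3)$ and $v\ge-u_0$, and $r_L\to\nu-\sigma(v)$ in $\mathcal D'(\R^3)$. By Lemma~\ref{lem:Coulomb}(ii), $v\in\cQ_+$. The same lemma, the argument for~\eqref{eq:lsc} and the bound $e\ge0$ give, for every ball $B$,
$$
\int_Be(v)+\frac12\|\nu-\sigma(v)\|_\cC^2\le\liminf\cE^\nu_L(v_L)\le I^\nu .
$$
Thus $v=v_\nu$, and the whole sequence converges.

\smallskip\noindent
{\em Charge and multiplier.} Let $m_L=\int_{\Gamma_L}r_L$. The potential of $r_L$ has mean value $g_1m_L/L$. We test the $H^{-1}$ bound~\eqref{eq:key} against the constant function $1$, whose $H^1$ norm is $|\Gamma_L|^{1/2}$. In view of~\eqref{eq:limsup}, we find for large $L$
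\begin{equation}\label{eq:final}
\Big|\mu_L+\frac{g_1}L\,m_L\Big|\le C'(1+|\mu_L|)\,L^{-3/2},
\end{equation}
with $C'$ independent of $L$. Without constraint, $\mu_L=0$ and~\eqref{eq:final} is~\eqref{eq:chargeL}. With the constraint, $m_L=\int_{\Gamma_L}\nu-q$, and $m_L/L=O(L^{-1/2})$ by~\eqref{eq:mean}. Then~\eqref{eq:final} first shows that $\mu_L\to0$, and next gives~\eqref{eq:mu}.
\end{proof}

\end{document}
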